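\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\alt}{\mathfrak{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\w}{\omega}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\pf}{\noindent{\bf Proof:}\quad}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{The classification of large conjugacy classes\\ of Ising vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, with finitely many exceptions, the conjugacy classes of Ising vectors in unitary vertex operator algebras of OZ-type, together with their Miyamoto groups.
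Nothing is assumed about the group, the types of the pairs or the central charge.
Every sufficiently large class is the class of transpositions of a wreath product $K\wr\sym_n$, where $K$ is a finite subgroup of $E_8$ whose centralizer fixes no non-zero vector in the adjoint representation.
\end{abstract}

\section{Introduction}

A Virasoro vector $e$ of a vertex operator algebra (VOA) is called an \emph{Ising vector} if it generates $L(1/2,0)$.
Miyamoto \cite{Mi} attached to it an automorphism $\tau_e$ with $\tau_e^2=1$.
If $\tau_e$ is trivial, then $e$ is of $\sigma$-type and defines another involution $\sigma_e$.
This case is well understood.
Matsuo \cite{Ma2} classified the groups generated by the $\sigma_e$, and Jiang, Lam and Yamauchi \cite{JLY1,JLY2} proved the uniqueness of the corresponding VOAs and classified them.
The general case is much wider, since the involutions $\tau_e$ of the moonshine VOA generate the Monster.
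Sakuma \cite{Sa} determined the algebras generated by two Ising vectors and showed that $\tau_e\tau_f$ has order at most six.
Which groups are generated by the $\tau_e$ is a basic question of the subject (cf.~\cite{ChL}).
In this paper we answer it up to finitely many exceptions.

Here is the precise result.
Let $V$ be a VOA of OZ-type with a positive definite invariant form.
By a conjugacy class of Ising vectors we mean a set $D$ of Ising vectors which is a single orbit of the group $\langle\tau_e\mid e\in D\rangle$.
Let $K$ be a finite subgroup of $E_8$ whose centralizer fixes no non-zero vector in the Lie algebra.
The transpositions of $K\wr\sym_n$ are then realized by a class $D(K,n)$ in a subVOA of $V_{E_8}^{\otimes n}$.
We prove in Theorem \ref{thm:main} that \emph{there is an absolute constant $N_0$ such that every conjugacy class with more than $N_0$ elements, in every such $V$, is isomorphic to some $D(K,n)$.}
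Thus Ising vectors behave like complex reflections in the theorem of Shephard and Todd.
There is one infinite series, which is of wreath type, and there are finitely many exceptions.
The class of the Monster is one of the exceptions.

As a consequence, every group generated by Miyamoto involutions is generated by subnormal subgroups which belong to this series or to a finite list.
Also, the size of a class is at most quadratic in the central charge (Corollary \ref{cor:main}).

Some members of the series are known.
Chen and Lam \cite{ChL} constructed examples with $|K|\le3$, and cyclic subgroups of $E_8$ underlie the work of Lam, Yamada and Yamauchi \cite{LYY} on McKay's observation.
Our main point is that there are no other large classes.
Almost simple 6-transposition groups have been classified by Parker and Turner (see \cite{GS}).
We do not use their result, and much of our work goes into excluding large solvable groups.
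The classification of finite simple groups enters only through the two results quoted before Lemma \ref{lem:group}.
We do not compute $N_0$ or list the exceptions.
As in \cite{Ma2}, the objects classified are the sets of Ising vectors with their inner products and groups.
We do not prove the uniqueness of the VOAs they generate.

The paper is organized as follows.
In Section 2 we recall Sakuma's theorem and prove estimates which are uniform in $V$.
In Section 3 we construct $D(K,n)$ and state the theorem.
In Section 4 we show that a large set of Ising vectors gives rise to many orthogonal vectors which are almost fixed by each Miyamoto involution.
In Section 5 we deduce that a large class is of wreath type, and in Section 6 we recover the Lie algebra $E_8$ from it.

\paragraph{Notation and terminology.}
Throughout, $V=\bigoplus_{m\ge0}V_m$ is a real VOA with $V_0=\R\mathbf 1$ and $V_1=0$ whose invariant form $(\cdot|\cdot)$, normalized by $(\mathbf 1|\mathbf 1)=1$, is positive definite.
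In other words, $V$ is a compact real form of a VOA of OZ-type.
We complexify when necessary.
We write $\|v\|^2=(v|v)$ and denote the zero-mode of $v$ by $\oo(v)$.
The Griess algebra is $B=V_2$ with the product $xy=x_{(1)}y$.
On $B$ we also use $(x,y)=16(x|y)$ and $|x|^2=(x,x)$.
If $e$ is an Ising vector, we call $a=e/2$ an \emph{axis} and put $\tau_a=\tau_e$.
The symbol $\E$ denotes an average over a finite set.
The word \emph{bounded} and the letter $C$ refer to constants which do not depend on $V$.

\section{Pairs of axes and uniform estimates}

An axis $a$ is an idempotent with $(a,a)=1$.
Multiplication by $a$ is self-adjoint with eigenvalues in $\{1,0,1/4,1/32\}$, and its kernel is a subalgebra.
On $B$, the involution $\tau_a$ is $-1$ on the $1/32$-eigenspace and $1$ on the other eigenspaces.
We have $\tau_{ga}=g\tau_ag^{-1}$ for every automorphism $g$ (cf.~\cite{Mi}).

If $t\ne0$ is an idempotent, then $2t$ is a Virasoro vector of central charge $(t,t)/2$.
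Hence $\oo(t)\ge0$, and $(t,t)\ge1$ by \cite{FQS}.
For idempotents $s,t$ it follows that $(s,t)=(ts,s)\ge0$, with equality only if $st=0$.
If $t_1,\dots,t_m$ are mutually orthogonal idempotents, the unit minus their sum is again an idempotent.
So for every axis $a$,
\begin{equation}\label{eq:budget}
 \sum_i(t_i,a)\le1,\qquad |t-\tau_at|^2\le128(at,t)=128(t,a).
\end{equation}
The commutator formula gives, for $x,y\in B$,
\begin{equation}\label{eq:comm}
 [x_{(3)},y_{(-1)}]=[\oo(x),\oo(y)]+2\,\oo(xy)+(x|y).
\end{equation}

The formulas in the following theorem are read off from the table in \cite{IPSS}.

\begin{thm}[\cite{Sa}]\label{thm:sakuma}
Let $a_0\ne a_1$ be axes and define $a_i$ by $\tau_{a_i}a_j=a_{2i-j}$.
This sequence consists of $d\le6$ distinct axes repeated periodically, and $(\tau_{a_0}\tau_{a_1})^d=1$.
The pair $(a_0,a_1)$ has one of the following types $dX$.
\[
\begin{array}{c|cccccccc}
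 \text{type}&2A&2B&3A&3C&4A&4B&5A&6A\\ \hline
 256(a_0,a_1)&32&0&13&4&8&4&6&5\\
 \text{type of }(a_0,a_2)&&&3A&3C&2B&2A&5A&3A
\end{array}
\]
\begin{enumerate}
\item[(1)] In type $2A$, $a_0*a_1:=a_0+a_1-8a_0a_1$ is an axis of type $2A$ with both.
In types $4B$ and $6A$, the pairs $(a_i,a_{i+d/2})$ have type $2A$, and $z=a_i*a_{i+d/2}$ does not depend on $i$.
\item[(2)] In type $3C$, $a_0a_1=(a_0+a_1-a_2)/64$.
\item[(3)] In type $3A$, the subalgebra generated contains an idempotent $u$, symmetric in $a_0,a_1,a_2$, with $(u,a_i)=1/4$.
The vectors $u-\frac{10}{27}a_0+\frac{32}{27}(a_1+a_2)$ and $u-\frac8{45}a_0-\frac{32}{45}(a_1+a_2)$ are eigenvectors of $a_0$ for $0$ and $1/4$, respectively.
\item[(4)] In type $4A$, put $q=a_0+a_2$ and $q'=a_1+a_3$.
Then $qq'=\frac18(q+q')-\frac3{16}v$ for an idempotent $v$ with $(v,v)=2$ and $(v,a_i)=3/8$.
The vectors $q,q',v$ form a basis of a subalgebra, and $v-\frac13q-\frac23q'$ is a $1/4$-eigenvector of both $a_0$ and $a_2$.
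\item[(5)] In type $5A$, $a_0(a_1+a_2+a_3+a_4)=\frac3{32}a_0$ and $|a_0a_1|^2=769/2^{18}$.
\end{enumerate}
\end{thm}

A pair is \emph{even} or \emph{odd} according to the parity of $d$.
In the even case we call $a_{d/2}$ the axis \emph{opposite} to $a_0$.
The pair \emph{commutes} if $d=2$, that is, if $\tau_{a_0}a_1=a_1$.
It has \emph{order three} if $d=3$, and then we put $a_0\circ a_1=\tau_{a_0}a_1=\tau_{a_1}a_0$.
A \emph{clique} of a given kind is a set of axes all of whose pairs are of that kind.
Since distinct axes have inner product at most $1/8$, the number of axes in a subspace is bounded in terms of its dimension.

\begin{df}
A set $X$ of axes is \emph{closed} if $\tau_aX=X$ for all $a\in X$.
We put $G_X=\langle\tau_a\mid a\in X\rangle$, and call $X$ \emph{connected} if $G_X$ is transitive on $X$.
An \emph{isomorphism} of closed sets is a bijection preserving the inner product and the operation $(a,f)\mapsto\tau_af$.
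\end{df}

The connected closed sets are the conjugacy classes of the Introduction.
By Dicman's lemma, a group generated by a normal set of $M$ involutions has order bounded in terms of $M$.
In particular $G_X$ is finite.
The orbits of $G_X$ on $X$ are closed and generate normal subgroups, and the two members of an odd pair lie in the same orbit.
Splitting into orbits repeatedly, we obtain the following.

\begin{lem}\label{lem:parts}
A closed set $X$ is a disjoint union of connected closed sets $X_i$ such that each $G_{X_i}$ is subnormal in $G_X$.
Axes in different parts form even pairs.
\end{lem}

The next lemma is a uniform version of the linear energy bounds (cf.~\cite{CKLW}).
Its first step is the extremal argument of \cite{MN,Mi}.

\begin{lem}\label{lem:energy}
For $x\in B$ and $v\in V_m$ we have $\|x_{(n)}v\|\le C_{m,n}\|x\|\|v\|$.
\end{lem}

\pf
Let $\mu$ be the maximum of $(xx,x)$ on the sphere $|x|=1$.
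At a maximum point we have $xx=\mu x$, so $x/\mu$ is an idempotent and $\mu\le1$.
By polarization, $|xy|\le C|x||y|$.

Write $x_n=x_{(n+1)}$, so that $x_n$ is adjoint to $x_{-n}$.
For $n>0$,
\[
 \|x_{-n}v\|^2=\|x_nv\|^2+n(\oo(xx)v|v)+\tbinom{n+1}{3}\|x\|^2\|v\|^2 .
\]
Let $A_m$ be the largest norm of $\oo(x)$ on $V_m$ for $\|x\|=1$.
Assume that the lemma holds in weights less than $m$.
Taking adjoints, it holds on $V_m$ for $x_n$ with $n>0$.
Hence $x_{-1}$ has norm at most $C(1+A_m)^{1/2}$ on $V_m$.
We have $2\,\oo(x)=[L(1),x_{-1}]$, and $L(1)$ is bounded on each weight space by $\mathfrak{sl}_2$-theory.
So $A_m\le C(1+A_m)^{1/2}$, and $A_m$ is bounded.
The displayed identity completes the induction.
\qed

\begin{lem}\label{lem:linear}
There is a bilinear map $\beta:B\times B\to V$ with $\|\beta(x,y)\|\le C|x||y|$, and for axes $a,a'$ there are vectors $v_a,v_{a,a'}\in V$ of bounded norm and weight, such that
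\[
 (\tau_ax,y)=(v_a|\beta(x,y)),\qquad(\tau_a\tau_{a'}x,y)=(v_{a,a'}|\beta(x,y)).
\]
Moreover $v_{ga}=gv_a$ for every automorphism $g$.
In particular, for scalars $s_a$ the operator $\sum s_a\tau_a$ on $B$ has norm at most $C\|\sum s_av_a\|$.
\end{lem}

\pf
On $B$, $\tau_a$ is a fixed polynomial in $\oo(a)$.
By \cite{DLM} we have $\oo(x)\oo(v)=\oo(x*_2v)$ on $V_2$, where for $x\in B$ the product $x*_2v$ is a fixed finite linear combination of the $x_{(n)}v$.
Starting from $\mathbf 1$, we obtain vectors with $\oo(v_a)=\tau_a$ and $\oo(v_{a,a'})=\tau_a\tau_{a'}$ on $B$.
For $v\in V_m$, skew-symmetry and invariance give $(\oo(v)x|y)=(-1)^m(v|x_{(3-m)}y)$ (cf.~\cite[Lemma 4.5]{Y2}).
Put $\beta(x,y)=16\sum_m(-1)^mx_{(3-m)}y$, summed over the boundedly many weights which occur.
The bounds follow from Lemma \ref{lem:energy}.
\qed

\begin{lem}\label{lem:generic}
Let $a_i$ and $x_{ij}$ $(1\le i,j\le R)$ be axes such that, for each $i,j$, the axis $\tau_{a_k}x_{ij}$ takes at most $b$ values as $k$ varies.
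If $R$ is large in terms of $b$ and $r$, there is a set $J$ of $r$ indices such that for all $i,j\in J$ the axis $\tau_{a_k}x_{ij}$ does not depend on $k\in J\setminus\{i,j\}$.
\end{lem}

\pf
By Ramsey's theorem we may assume that the numbers $(v_{a_i}|v_{a_j})$, $i\ne j$, lie within $\eta$ of a constant.
The means of the $v_{a_k}$ over two disjoint sets of size $s$ are then at squared distance at most $4\eta+C/s$.
For suitable absolute $\eta$ and $s$, Lemma \ref{lem:linear} shows that the corresponding means of the $\tau_{a_k}$ are at distance less than $1$.
Distinct axes are at distance greater than $1$.
So $\tau_{a_k}x_{ij}$ takes at most one value $s$ or more times, and it is constant apart from at most $bs$ indices $k$.
A random set of $r$ indices avoids all these exceptions with probability tending to $1$.
\qed

\section{The classes $D(K,n)$}

Let $E_8$ denote the automorphism group of the complex Lie algebra $\mathfrak e_8$, and let $\chi$ be the adjoint character.

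\begin{df}
A finite subgroup $K$ of $E_8$ is \emph{admissible} if its centralizer fixes no non-zero vector of $\mathfrak e_8$.
\end{df}

Let $K$ be admissible and $n\ge3$.
We may assume that $K$ lies in the compact form of $E_8$.
In $V_{E_8}^{\otimes n}$, let $\w_i$ be the conformal vector of the $i$-th factor and let $k_i$ be the action of $k\in K$ on that factor.
The coset construction \cite{GKO} for the diagonal affine algebra of level two in the factors $i,j$ gives the Ising vector
\[
 e_{ij}=\tfrac1{32}(\w_i+\w_j-t_{ij}),
\]
where $t_{ij}$ is the Casimir tensor in the product of the two weight one spaces.
Its Miyamoto involution is the transposition of the two factors (cf.~\cite[Section 5]{ChL}).
Put $a_{ij}(k)=k_ie_{ij}/2$, and let $D(K,n)$ be the set of these axes.
They are fixed by the diagonal action of the compact centralizer of $K$.
The fixed point subalgebra has a compact real form, and it is of OZ-type because $K$ is admissible.

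We have $(\w_i|\w_i)=4$ and $(t_{ij}|k_it_{ij})=\chi(k)$.
It follows that, for distinct $i,j,l,p$,
\begin{equation}\label{eq:wreath}
\begin{gathered}
 a_{ij}(k)=a_{ji}(k^{-1}),\qquad a_{ij}(k)\circ a_{jl}(k')=a_{il}(kk'),\\
 (a_{ij}(k),a_{jl}(k'))=1/64,\qquad(a_{ij}(k),a_{lp}(k'))=0,
\end{gathered}
\end{equation}
and
\begin{equation}\label{eq:chi}
 (a_{ij}(k),a_{ij}(k'))=\bigl(8+\chi(k^{-1}k')\bigr)/256 .
\end{equation}
Thus $D(K,n)$ is closed and connected, and it is a copy of the class of transpositions of $K\wr\sym_n$.
These rules determine it up to isomorphism, since the action of $\tau_{a_{ij}(k)}$ on $a_{ij}(k')=a_{il}(k')\circ a_{lj}(1)$ follows from them.

\begin{thm}\label{thm:main}
There is a constant $N_0$ with the following property.
Let $V$ be a compact real form of a VOA of OZ-type, and let $D$ be a connected closed set of axes in $V$ with $|D|>N_0$.
Then $D$ is isomorphic to $D(K,n)$ for some $n$ and some admissible $K<E_8$.
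The order of $K$ is bounded by an absolute constant.
\end{thm}

The proof occupies Sections 4--6.

\begin{cor}\label{cor:main}
(1) Every group generated by Miyamoto involutions $\tau_e$ of $V$ is generated by subnormal subgroups, each of which has bounded order or is a central extension of the permutation group induced on some $D(K,n)$.
In particular, its composition factors are alternating or of bounded order.

\noindent
(2) A conjugacy class of Ising vectors in a VOA $V$ of central charge $c$ has at most $C(1+c^2)$ elements.
\end{cor}

\pf
The kernel of the action of $G_X$ on $X$ is central.
So (1) follows from Lemma \ref{lem:parts} and Wielandt's theorem on the composition factors of a join of subnormal subgroups.
For (2), note that $D(K,n)$ contains $\lfloor n/2\rfloor$ mutually orthogonal axes, so that $n\le4c+1$.
\qed

\begin{rem}
A cyclic group is admissible exactly when its centralizer is semisimple.
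This gives the nine nodes of the affine $E_8$ diagram, and \eqref{eq:chi} gives the numbers in McKay's observation (cf.~\cite{LYY}).
For related non-abelian subgroups see \cite{LT}.
In $\mathrm{PGL}_2$ the same condition selects the groups $1$, $\Z_2$ and $\Z_2^2$, which correspond to the three infinite series of $\sigma$-type in \cite{Ma2}.
\end{rem}

\section{Large closed sets}

\begin{df}
An \emph{$m$-family} for a set $X$ of axes consists of orthonormal vectors $y_1,\dots,y_m\in B$ and axes $a_1,\dots,a_m\in X$ such that $(y_i,a_i)\ge1/4$ and
\[
 \sum_i|y_i-\tau_fy_i|^2\le512\qquad\text{for every axis }f\text{ of }V.
\]
\end{df}

By \eqref{eq:budget}, mutually orthogonal non-zero idempotents $t_i$ with $(t_i,a_i)\ge|t_i|/4$ give a family $y_i=t_i/|t_i|$.
The aim of this section is the following.

\begin{prop}\label{prop:family}
For each $m$, every sufficiently large closed set has an $m$-family.
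\end{prop}

The next lemma is proved in the Appendix.

\begin{lem}\label{lem:jordan}
Let $a,a'$ be orthogonal axes and $Y=\{y\in B\mid ay=a'y=y/4\}$.
Then $q=a+a'$ and $Y$ generate a Jordan algebra of real symmetric matrices, with $(x,y)=2\,\mathrm{tr}(xy)$.
In it, $q$ is the matrix unit $E_{11}$ and $Y$ is spanned by the $E_{1j}+E_{j1}$, $j>1$.
\end{lem}

\begin{lem}\label{lem:clique}
Let $\{a_i\}$ be a clique of size $r$ of a single even type.
If the type is $4A$, $4B$ or $6A$, assume that for each $i$ the axis opposite to $a_i$ in the pair $(a_i,a_j)$ takes at most $b$ values.
If $r$ is large in terms of $b$, the type is not $6A$.
If $r$ is large in terms of $b$ and $m$, the clique has an $m$-family.
\end{lem}

\pf
We pass to large subcliques without comment.
In type $2B$ we take $y_i=a_i$.

\textbf{Type $2A$.}
We may assume that no $a_i*a_j$ belongs to the clique.
The $2a_i$ are of $\sigma$-type in the subVOA they generate, and $a_i*a_j=\sigma_{a_i}a_j$.
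The resulting 3-transposition group is of symplectic type (\cite[Proposition 1]{Ma2}, \cite{JLY1}).
Hence $a_i*a_j$ is orthogonal to every other $a_k$, and therefore to $a_k*a_l$ whenever $i,j,k,l$ are distinct.
Divide the clique into blocks of eight.
For a block $a_0,\dots,a_7$, the seven axes $a_0*a_j$ have mutual inner products $1/8$.
So $y=\frac27\sum_ja_0*a_j$ is a unit vector with $(y,a_0)=1/4$.
By \eqref{eq:budget} and the Cauchy--Schwarz inequality, the sum of $|y-\tau_fy|^2$ over the blocks is at most $\frac47\cdot7\cdot128=512$.

\textbf{Types $4B$ and $6A$.}
For each $i$, the axis $z_{ij}$ of Theorem \ref{thm:sakuma}(1) lies in a list of length at most $b$.
Colour a pair $i<j$ by the positions of $z_{ij}$ in the lists of $i$ and of $j$.
On a monochromatic subclique, $z_{ij}=z$ is constant.
Then $a_i'=a_i*z$ is opposite to $a_i$ in every pair.
In type $6A$, the vectors $a_i-a_i'$ have squared norm $7/4$ and mutual inner products $-1/16$, so there are at most $29$ of them.
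In type $4B$, the idempotents $t_i=(4a_i+4a_i'-z)/5$ satisfy $(t_i,t_i)=7/5$, $(t_i,a_i)=7/8$ and $(t_i,t_j)=0$ for $i\ne j$.
They give a family.

\textbf{Type $4A$.}
By Lemma \ref{lem:generic} we may assume that $a_i'=\tau_{a_j}a_i$ does not depend on $j\ne i$.
Put $q_i=a_i+a_i'$, and let $v_{ij}$ be the idempotent of Theorem \ref{thm:sakuma}(4).
Apply Lemma \ref{lem:jordan} to $a_0,a_0'$.
The three-dimensional algebra spanned by $q_0,q_i,v_{0i}$ contains a non-zero $y\in Y$, and $q_0,y,yy$ are linearly independent.
So every $q_i$ lies in the Jordan algebra.
As $(q_i,q_i)=2$ and $(q_i,q_j)=1/8$, the $q_i$ are the projections onto unit vectors $\alpha_i$ with inner products $\pm1/4$.
By Ramsey's theorem we may assume that all the signs agree, and then they are positive.
The formula for $q_iq_j$ shows that $v_{ij}$ is the projection onto $\alpha_i-\alpha_j$.
Hence $v_{12},v_{34},\dots$ are mutually orthogonal.
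Since $3/8>\sqrt2/4$, they give a family.
\qed
\medskip

The next two lemmas concern sequences of closed sets $F$, in varying VOAs, with $|F|\to\infty$.
The first uses an averaged vector of weight four, in the spirit of the Casimir elements of \cite{Ma1}.

\begin{lem}\label{lem:five}
It is impossible that each $a\in F$ has type $5A$ with all but $o(|F|)$ elements of $F$.
\end{lem}

\pf
For $x\in B$ put $\Lambda(x)=x_{(-1)}x-\frac3{20}L(-1)^2(xx)$.
By \eqref{eq:comm},
\[
 (x_{(-1)}x|y_{(-1)}y)=(xx|yy)+(xy|xy)+2(x|y)^2.
\]
For $w\in B$ we have $(x_{(-1)}x|L(-1)^2w)=6(xx|w)$ and $\|L(-1)^2w\|^2=40\|w\|^2$.
Therefore
\[
 16(\Lambda(x)|\Lambda(y))=\tfrac1{10}(xx,yy)+|xy|^2+\tfrac18(x,y)^2 .
\]
Put $\alpha=3/128$, $u=\alpha^{-1}\E_{a\in F}\,a$ and $\lambda=\E_{a\in F}\,\Lambda(a)$.
The elements of type $5A$ with $a$ fall into sets of four as in Theorem \ref{thm:sakuma}(5).
So $au=a+o(1)$ and $(a,u)=1+o(1)$.
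Averaging gives $uu=u+o(1)$ and $(u,u)=\alpha^{-1}+o(1)$.
Hence
\begin{gather*}
 16\|\lambda\|^2\to\frac\alpha{10}+\frac{769}{2^{18}}+\frac{\alpha^2}8<0.00535,\qquad
 16(\lambda|\Lambda(u))\to\frac{49}{40},\\
 16\|\Lambda(u)\|^2\to\frac{11}{10\alpha}+\frac1{8\alpha^2}<274.5 .
\end{gather*}
Since $0.00535\cdot274.5<1.47<(49/40)^2$, this contradicts the Cauchy--Schwarz inequality.
\qed

\begin{lem}\label{lem:three}
It is impossible that all pairs in $F$ have order three.
\end{lem}

\pf
Fix an element $0\in F$.
The operation $x+y=0\circ(x\circ y)$ makes $F$ a commutative Moufang loop of exponent three, and $x\circ y=-(x+y)$.
Such a loop is diassociative and centrally nilpotent, its inner mappings are automorphisms, and the associativity of a triple does not depend on the order of its members \cite{Br}.

We first find large subgroups.
Take normal subloops $0=I_0\subset I_1\subset\cdots$ with $I_s/I_{s-1}$ central of order three in $F/I_{s-1}$.
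Let $A\subset I_j$ be a subgroup.
For $x,y\in A$, the inner mapping $\varphi(z)=(x+(y+z))-(x+y)$ is trivial modulo $I_j$.
On the subloop where $\varphi(z)\equiv z$ modulo $I_s$, the map $z\mapsto\varphi(z)-z$ is a homomorphism to $I_s/I_{s-1}$.
So the common fixed points of these mappings have index at most $3^{j|A|^2}$ in each $I_{j'}$.
For $j'$ large in terms of $j$, they include an element $z\in I_{j'}\setminus A$.
All triples from $A\cup\{z\}$ associate.
Since the fixed points of an inner mapping form a subloop, so do all triples in the subloop generated by $A\cup\{z\}$.
By induction, $F$ contains elementary abelian groups $A$ with $|A|\to\infty$.

For a character $\psi$ of $A$, form the vector $x_\psi=\sum_{a\in A}\psi(a)a$ in $B\otimes\C$.
We have $\tau_ax_\psi=\psi(a)^2x_{\bar\psi}$, so $\E_a\,\psi(a)\tau_a$ maps $x_\psi$ to $x_{\bar\psi}$.
If $x_\psi\ne0$, Lemma \ref{lem:linear} gives $\|\E_a\,\psi(a)v_a\|\ge1/C$.
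By Parseval's identity,
\[
 \sum_\psi\|\E_a\,\psi(a)v_a\|^2=\E_a\|v_a\|^2\le C.
\]
So only boundedly many $x_\psi$ are non-zero.
The axes in $A$ then span a space of bounded dimension, and $|A|$ is bounded.
This is a contradiction.
\qed
\medskip

\noindent{\bf Proof of Proposition \ref{prop:family}:}\quad
Suppose that there is a sequence of closed sets $X$ with $|X|\to\infty$ and without $m$-families.
We pass to subsequences freely.

\textbf{Step 1: even cliques are bounded.}
By Lemma \ref{lem:clique} and Ramsey's theorem, the commuting cliques in $X$ have bounded size.
Choose the sequence so that this bound is minimal.
The axes of $X\setminus\{a\}$ which commute with a given $a\in X$ form a closed set with a smaller bound.
So every $a\in X$ commutes with at most $b$ other elements of $X$, where $b$ is constant along the sequence.
By Lemma \ref{lem:clique} again, the even cliques in $X$ have bounded size.

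\textbf{Step 2: passage to an almost constant type.}
We use an energy increment, as in the proof of Szemer\'edi's regularity lemma.
Put $\kappa(a)=(a,v_a)\in B\oplus V$, and call $\|\E_{a\in F}\,\kappa(a)\|^2$ the \emph{energy} of $F$.
It is bounded.
Among the sequences of closed subsets $F\subset X$ with $|F|\to\infty$, choose one with the largest possible limit of the energy.
It exists by a diagonal argument.
By Step 1, the partition of $F$ in Lemma \ref{lem:parts} has boundedly many parts.
By convexity, some part of positive density has the same limiting energy.
So we may assume that $F$ is connected.

Let $\Sigma$ be the covariance operator of $\kappa$ on $F$.
It has bounded trace and commutes with $G_F$.
We claim that $\|\Sigma\|\to0$.
Otherwise $\Sigma$ has an eigenvalue at least $\delta>0$, whose eigenspace $W$ has dimension at most $C/\delta$.
Two distinct involutions of $W$ whose product has order at most six are at distance at least $1$.
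So the $\tau_a$ have boundedly many images in $\mathrm O(W)$, and by Dicman's lemma the kernel $N$ of $G_F$ on $W$ has bounded index.
The $N$-orbits on $F$ are closed and conjugate to each other, and the $W$-component of $\kappa$ is constant on each of them.
Their energy therefore exceeds that of $F$ by at least $\delta$.
This contradicts the choice of $F$ and proves the claim.

For fixed $f\in F$, the functions $(a,f)$ and $(\tau_af,f)=(v_a|\beta(f,f))$ of $a\in F$ thus have variance $o(1)$.
They take finitely many values, and together they determine the type of $(a,f)$.
So there is a type such that each $f\in F$ has this type with all but $o(|F|)$ elements of $F$.
It is odd by Step 1, and it is not $5A$ by Lemma \ref{lem:five}.
Hence it has order three.

\textbf{Step 3: $F$ contains no even pair.}
Otherwise the set $P$ of ordered commuting pairs in $F$ is non-empty, and $|P|\le b|F|$.
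For $\pi=(a,a')\in P$ put $\zeta_\pi=\tau_a\tau_{a'}$.
Suppose that $f$ has order three with both $a$ and $a'$.
Then $\tau_a$ maps the pair $(f,\zeta_\pi f)$ to $(\tau_fa,\tau_fa')$, so $(f,\zeta_\pi f)\in P$.
In particular $\zeta_\pi f\ne f$.

Consider the function $\phi_\pi(f,f')=(\zeta_\pi f,f')=(v_{a,a'}|\beta(f,f'))$ on $P$, where $P$ has the uniform probability measure.
The map $v\mapsto(v|\beta(\cdot,\cdot))$ into $L^2(P)$ has bounded Hilbert--Schmidt norm.
So for each $\varepsilon>0$ the $\phi_\pi$ are covered by boundedly many balls of diameter $\varepsilon$.
Choose a long sequence $\pi_i=(a_i,a_i')$ such that $a_j$ has order three with $a_i$ and $a_i'$ for $i<j$.
Then $\|\phi_{\pi_i}-\phi_{\pi_j}\|\le\varepsilon$ for some $i<j$.
At a point $(f,\zeta_{\pi_i}f)\in P$ the first function is $1$, and the second is at most $1/8$ unless $\zeta_{\pi_j}f=\zeta_{\pi_i}f$.
If $\varepsilon$ is small in terms of $b$, it follows that $\zeta_{\pi_i}$ and $\zeta_{\pi_j}$ agree on more than two thirds of $F$.
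Every $x\in F$ can then be written as $f\circ f'$ with $f$ and $f'=\tau_xf$ in this subset.
So they agree on all of $F$.
But $\zeta_{\pi_j}$ fixes $a_j$ and $\zeta_{\pi_i}$ does not, a contradiction.

\textbf{Step 4: conclusion.}
The $\tau_a$, $a\in F$, are now distinct, and all their pairwise products have odd order.
Fix one of them, $\tau$.
By Glauberman's $Z^*$-theorem \cite{Gla}, $G_F=Q\langle\tau\rangle$ with $Q$ normal of odd order.
Thus $|F|=|Q:C_Q(\tau)|$.
If $Q_p$ is a $\tau$-invariant Sylow $p$-subgroup of $Q$, the number of $Q_p$-conjugates of $\tau$ is the $p$-part of $|F|$.
These conjugates correspond to a closed subset in which every pair has $d=p$.
So only $p=3$ and $p=5$ occur, and one of the two subsets is unbounded.
This contradicts Lemma \ref{lem:three} or Lemma \ref{lem:five}.
\qed

\section{Reduction to wreath products}

We use two results which depend on the classification of finite simple groups.
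\begin{itemize}
\item If an involution in a primitive permutation group $G$ fixes more than $1/\sqrt3$ of the points, then $\alt_n^s\le G\le\sym_n\wr\sym_s$, in the product action on $s$-tuples of $\ell$-subsets \cite[Corollary 2]{BG}.
\item There is $\gamma<1$ such that $|\theta(y)|\le\gamma\,\theta(1)$ for every non-trivial irreducible character $\theta$ and every non-central element $y$ of a quasisimple group whose simple quotient is not alternating.
This is Gluck's bound \cite{Glu} for the groups of Lie type; the finitely many remaining groups affect only $\gamma$.
\end{itemize}
The proof of the next lemma is a standard application of Clifford theory (cf.~\cite{GT}).

\begin{lem}\label{lem:group}
For each $n_0$ there is $\varepsilon>0$ with the following property.
Let $G$ be a finite group generated by the class of an involution $\tau$, and suppose that products of two conjugates of $\tau$ have order at most six.
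If $\theta(\tau)>(1-\varepsilon)\theta(1)$ for a non-trivial irreducible character $\theta$, then $G$ maps onto $\sym_n$ or $\alt_n$ for some $n\ge n_0$.
\end{lem}

\pf
Suppose that $\theta$ is induced from a maximal subgroup.
Then $\tau$ acts non-trivially on the cosets and fixes a proportion greater than $1-\varepsilon$ of them.
So the action is a product action as above.
An element which moves a coordinate fixes at most half of the points.
Hence $\tau$, and with it $G$, moves no coordinate, and $s=1$.
The degree exceeds $1/\varepsilon$, so $n$ is large.

Now suppose that $\theta$ is primitive.
We may assume that it is faithful.
Then $G$ is non-abelian, abelian normal subgroups act by scalars, and $\theta$ is homogeneous on every normal subgroup.
If $y=\tau\tau^x\ne1$, the triangle inequality for the Hilbert--Schmidt norm gives $\mathrm{Re}\,\theta(y)\ge(1-4\varepsilon)\theta(1)$.
As $y$ has order at most six, it is not a scalar.

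The Fitting subgroup has class at most two, so $\theta$ vanishes on its non-scalar elements.
Hence $\tau$ centralizes it, and it is central in $G$.
Therefore $\tau$ does not centralize the product $L$ of the components of $G$.
Choose $x\in L$ with $y=\tau\tau^x\ne1$.
The restriction of $\theta$ to $L$ is a multiple of a tensor product of characters of the components.
So some component $L_1$ has a non-central element with character ratio at least $1-4\varepsilon$ in absolute value.
By Gluck's bound, $L_1/Z(L_1)\cong\alt_n$ with $n$ large.
If a conjugate $\tau'$ of $\tau$ moved $L_1$, then $\tau'\tau'^x$ would have order divisible by seven for a suitable $x\in L_1$.
So $L_1$ is normal, and $G$ maps to $\mathrm{Aut}(\alt_n)=\sym_n$ with image containing $\alt_n$.
\qed

\begin{prop}\label{prop:quotient}
Given $n_0$, if $D$ is a sufficiently large connected closed set, then $G_D$ maps onto $\sym_n$ or $\alt_n$ for some $n\ge n_0$.
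\end{prop}

\pf
Suppose not, and take $\varepsilon$ from Lemma \ref{lem:group}.
For $y\in B$, let $y^\perp$ be the component orthogonal to the $G_D$-invariants, and put $w=\E_{a\in D}\,a$.
Then
\[
 \E_{f\in D}|y-\tau_fy|^2\ge2\varepsilon|y^\perp|^2,\qquad (y,a)\le(y,w)+|y^\perp|\quad(a\in D).
\]
For an $m$-family we obtain
\[
 \frac m{16}\le2\sum_i(y_i,w)^2+2\sum_i|y_i^\perp|^2\le2+\frac{512}\varepsilon .
\]
By Proposition \ref{prop:family}, $|D|$ is bounded in terms of $\varepsilon$.
\qed

\begin{prop}\label{prop:wreath}
There is a constant $b$ such that every sufficiently large connected closed set $D$ can be labelled as $\{a_{ij}(k)\}$, with $1\le i\ne j\le n$ and $k$ in a group $K$ of order at most $b$, so that \eqref{eq:wreath} holds.
\end{prop}

\pf
Take a quotient as in Proposition \ref{prop:quotient} with $n$ large, and let $\bar a\in\sym_n$ be the image of $\tau_a$.
The $\bar a$ fill out a class of involutions.
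These move at most four points, since otherwise two of them would have a product of order greater than six.
Put $s=1$ if they are transpositions, and $s=(n-1,n)$ otherwise.
For $i,j$ fixed by $s$, let $F_{ij}=\{a\in D\mid\bar a=(ij)s\}$.
These \emph{fibres} are closed.
If the order of $\bar a\bar f$ is divisible by three, then $(a,f)$ has type $3A$, $3C$ or $6A$, and so
\begin{equation}\label{eq:adjacent}
 1/64\le(a,f)\le13/256 .
\end{equation}

\textbf{Step 1: the fibres have size at most an absolute constant $b$.}
Suppose that $F_{12}$ has an $m$-family $(y_i,a_i)$.
Choose $f_j\in F_{1j}$ for $3\le j\le102$.
For some $i$ we have $|y_i-\tau_{f_j}y_i|\le\delta:=(51200/m)^{1/2}$ for all $j$.
The mean of the axes $\tau_{f_j}a_i\in F_{2j}$ then has inner product at least $1/4-\delta$ with $y_i$.
By \eqref{eq:adjacent}, its squared norm is at most $13/256+1/100<1/16$.
So $m$ is bounded, and Proposition \ref{prop:family} applies.

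\textbf{Step 2: a symmetric subsystem.}
Let $r$ be a large constant depending on $b$.
We show that, for $n$ large, there are a set $J$ of $r$ indices and axes $g_{ij}\in F_{ij}$ $(i,j\in J)$ on which each $\tau_{g_{ij}}$ acts as the transposition $(ij)$.

Choose $f_j\in F_{1j}$ for many $j$.
By Ramsey's theorem we may assume that they form a clique of a single type.
It is not $6A$, by Lemma \ref{lem:clique}, because the axis opposite to $f_i$ lies in $F_{1i}$.
So it has order three.
Put $g_{ij}=f_i\circ f_j$.
By Lemma \ref{lem:generic} we may assume that $h_{ij}=\tau_{f_k}g_{ij}\in F_{ij}$ does not depend on $k\ne i,j$.
Applying $\tau_{f_k}$ to $g_{ij}=f_i\circ f_j$ gives $h_{ij}=g_{ik}\circ g_{jk}$.
Applying $\tau_{f_l}$ for a fourth index $l$ gives $g_{ij}=h_{ik}\circ h_{jk}$.
The first identity with the indices permuted reads $h_{jk}=g_{ij}\circ g_{ik}$.
Hence $g_{ik}=g_{ij}\circ h_{jk}=h_{ik}$.
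Putting $g_{1j}=f_j$, we find that $\tau_{f_k}$ acts as $(1k)$.
The claim follows.

\textbf{Step 3: disjoint pairs of the subsystem are orthogonal.}
Renumber so that $J=\{1,\dots,r\}$.
Put $\alpha=(g_{12},g_{13})$ and $\alpha'=(g_{12},g_{34})$.
The latter pair commutes, so $\alpha'\in\{0,1/8\}$.
The vector $\sum_{j\ge3}(g_{1j}-g_{2j})$ has squared norm
\[
 2(r-2)\bigl(1-\alpha+(r-3)(\alpha-\alpha')\bigr).
\]
As $\alpha\le13/256$ and $r$ is large, $\alpha'=0$.
Thus $g_{12},g_{34},\dots$ are $\lfloor r/2\rfloor$ mutually orthogonal axes.

\textbf{Step 4: $s=1$, and fibres with disjoint indices are orthogonal.}
Suppose that $s\ne1$.
Take $f$ with $\bar f=(n-1,p)(p',p'')$, where $p,p',p''$ lie outside $J\cup\{n-1,n\}$.
Every $\bar f\bar g_{ij}$ has order six.
By \eqref{eq:adjacent} and \eqref{eq:budget} we get $\lfloor r/2\rfloor\le64$, a contradiction.

Suppose next that some $a\in F_{12}$ is not orthogonal to $F_{34}$.
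The stabilizer of $a$ has index at most $b$ in that of $F_{12}$.
So for $n$ large its image contains the alternating group on $\{3,\dots,n\}$.
Thus each $F_{ij}$ with $i,j\ge3$ contains an axis $f$ with $(a,f)\ge1/64$.
It follows that $w=\E_{f\in D}f$ has inner product at least $1/(128b)$ with $a$, and hence with every element of $D$.
Now \eqref{eq:budget} gives $\lfloor r/2\rfloor\le128b$, again a contradiction.

\textbf{Step 5: pairs in adjacent fibres have type $3C$.}
Suppose that $a\in F_{12}$ and $f\in F_{13}$ have type $6A$.
The axis $z$ of this pair lies in the subalgebra generated by each of $F_{12}$, $F_{13}$ and $F_{23}$.
By Step 4 it is orthogonal to $F_{34}$, $F_{24}$ and $F_{14}$.
For $g\in F_{14}$ we get $(z,a)=(z,\tau_ga)=0$, whereas $(z,a)=1/8$.
So all adjacent pairs have order three.
For $a\in F_{12}$, $f\in F_{13}$ and $g\in F_{14}$, the involution $\tau_{f\circ g}$ fixes $a$ and exchanges $f$ and $g$.
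It follows that all adjacent pairs have the same type.

Suppose that this type is $3A$, and let $u_{ijk}$ be the idempotent attached to $g_{ij},g_{jk},g_{ik}$.
The $1/4$-eigenvector
\[
 u_{123}-\tfrac8{45}g_{12}-\tfrac{32}{45}(g_{13}+g_{23})
\]
of $g_{12}$ is orthogonal to the $0$-eigenvectors $g_{34}$, $u_{345}$ and $u_{124}-\frac{10}{27}g_{12}+\frac{32}{27}(g_{14}+g_{24})$.
Using the symmetry of Step 2, we obtain in turn
\[
 (u_{123},g_{34})=\frac{13}{180},\qquad(u_{123},u_{345})=\frac{208}{2025},\qquad(u_{123},u_{124})=\frac{168}{2025}.
\]
The vectors $u_{12j}-u_{13j}$, $4\le j\le r$, then have bounded norm and mutual inner products $-80/2025$.
This is impossible for $r$ large.

\textbf{Step 6: the group $K$.}
Choose $g_i\in F_{i,i+1}$ for $1\le i<n$.
The $\tau_{g_i}$ satisfy the Coxeter relations and generate a copy of $\sym_n$.
Its subgroup fixing $1$ and $2$ acts trivially on $K:=F_{12}$.
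So we can put $a_{ij}(k)=\pi k$ for any $\pi\in\sym_n$ with $\pi(1)=i$ and $\pi(2)=j$.
Define $kk'$ by $a_{12}(k)\circ a_{23}(k')=a_{13}(kk')$.
By equivariance, this formula holds for any three distinct indices.
The product is cancellative.
It is associative because the involutions from $F_{12}$ commute with those from $F_{34}$.
Thus $K$ is a group, with identity $g_1$.
If $a_{12}(k)=a_{21}(k')$, then $a_{21}(k')\circ a_{13}(k)=a_{23}(1)$, so $k'k=1$.
This proves \eqref{eq:wreath}.
\qed
\medskip

For such a set $D$, the automorphism $\tau_{a_{ip}(k)}\tau_{a_{ip}(1)}$ maps $a_{ij}(k')$ to $a_{ij}(kk')$ for $j\ne p$.
So \eqref{eq:chi} holds for some function $\chi$ on $K$.
There are only finitely many pairs $(K,\chi)$.
Those which occur for only finitely many $n$ can be absorbed into $N_0$.
Theorem \ref{thm:main} therefore follows from the proposition of the next section.

\section{The Lie algebra of type $E_8$}

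\begin{prop}\label{prop:E8}
Suppose that $(K,\chi)$ occurs for arbitrarily large $n$.
Then $K$ embeds in $E_8$ as an admissible subgroup, and $\chi$ is the restriction of the adjoint character.
\end{prop}

\pf
\textbf{Step 1: the limit $n\to\infty$.}
Put $e_{ij}(k)=2a_{ij}(k)$ and $e_{ij}=e_{ij}(1)$, with indices starting from $0$.
By Lemma \ref{lem:energy}, we may assume that the inner products of all monomials in the modes of the $e_{ij}(k)$, applied to $\mathbf 1$, converge as $n\to\infty$.
The limits define real Hilbert spaces, one for each weight, and the space of weight one is zero.
By the same lemma, the modes of any $x$ in the closed span of the $e_{ij}(k)$ are bounded operators between these spaces and depend continuously on $x$.
Locality, translation covariance and invariance of the form pass to the limit.
So does the inequality
\begin{equation}\label{eq:ineq}
 \oo(e_{ij})\ge\tfrac1{32}(1-\tau_{e_{ij}}).
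\end{equation}

By \eqref{eq:wreath}, the means of $32e_{ij}(k)$ over $j$ converge to a vector $\w_i$ which does not depend on $k$.
Let $\V$ be the vertex algebra generated by the $e_{ij}(k)$ and the $\w_i$.
The finitary permutations act on $\V$, with $(ij)=\tau_{e_{ij}}$.
So do the automorphisms $k_i:e_{ij}(k')\mapsto e_{ij}(kk')$, by the end of Section 5.
Theorem \ref{thm:sakuma}(2) gives
\[
 \w_ie_{ij}(k)=e_{ij}(k)+\tfrac1{32}(\w_i-\w_j),\qquad\w_ie_{jl}(k)=0 .
\]
So the $\w_i$ are mutually orthogonal Virasoro vectors with $(\w_i|\w_i)=4$.
Denote their modes by $L^i(n)$.
Since $(\w_i+\w_j)e_{ij}(k)=2e_{ij}(k)$, we have $L(n)=\sum_iL^i(n)$ for $n=0,\pm1$, the sum being finite on each vector.
Put $t_{ij}=\w_i+\w_j-32e_{ij}$.
Direct computation gives, for distinct $i,j,l$,
\begin{equation}\label{eq:t}
\begin{gathered}
 \w_it_{ij}=t_{ij},\qquad t_{ij}t_{jl}=t_{il},\qquad t_{ij}t_{ij}=62(\w_i+\w_j)-60t_{ij},\\
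 (t_{ij}|t_{jl})=0,\qquad(t_{ij}|t_{ij})=248,\qquad(t_{ij}|k_it_{ij})=\chi(k).
\end{gathered}
\end{equation}

\textbf{Step 2: a symmetric tensor category.}
For a finite set $S$ of indices, put
\[
 M(S)=\{u\in\V_{|S|}\mid L^i(0)u=u\text{ for all }i\in S\}.
\]
By positivity, $u\in M(S)$ is killed by $L^j(0)$ and $L^j(-1)$ for $j\notin S$, and by every $L^i(1)$.
In particular, $M(S)$ is orthogonal to $I=\sum_iL^i(-1)\V$.
For disjoint $S$ and $S'$, the fields of $M(S)$ and $M(S')$ commute (cf.~\cite{FZ}).
So $u\cdot u'=u_{(-1)}u'$ is a commutative and associative product $M(S)\times M(S')\to M(S\cup S')$, under which inner products multiply.
The adjoint of multiplication by $t_{ij}$ is the \emph{contraction} $(t_{ij})_{(3)}:M(S\cup\{i,j\})\to M(S)$.

Let $u\in M(S)$, $i\in S$ and $j,l\notin S$.
Since $0\le\oo(e_{jl})\le L^j(0)+L^l(0)$, \eqref{eq:ineq} shows that $(jl)u=u$.
So $(u|\oo(e_{ij})u)$ does not depend on $j$, and it equals $\|u\|^2/32$ by the definition of $\w_i$.
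As $(ij)u$ is orthogonal to $u$, equality holds in \eqref{eq:ineq} on $u$.
This means that
\begin{equation}\label{eq:swap}
 \oo(t_{ij})u=(ij)u .
\end{equation}
We have $\oo(t_{jl})u=0$ and $(t_{ij})_{(3)}u=0$.
So \eqref{eq:comm}, \eqref{eq:t} and \eqref{eq:swap} give
\begin{equation}\label{eq:zigzag}
 (t_{ij})_{(3)}(t_{jl}\cdot u)=-\oo(t_{jl})\oo(t_{ij})u+2\,\oo(t_{il})u=(il)u .
\end{equation}

Therefore the spaces $\mathrm{Hom}(S,S')=M(S\sqcup S')\otimes\C$, with composition by contraction, form a symmetric tensor category with $\mathrm{End}(\emptyset)=\C$.
It is generated by a self-dual object of dimension $248$, whose twist is trivial because $t_{ij}=t_{ji}$.
By \eqref{eq:zigzag}, a morphism is the same as a family of maps $M(Z\sqcup S)\to M(Z\sqcup S')$ commuting with products and contractions in the indices $Z$.
These maps are uniformly bounded.
The adjoint of multiplication by $u$ is, up to sign, a mode of $u$, so the morphisms are closed under adjoints.
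We thus have a rigid symmetric $C^*$-tensor category with simple unit.
Its morphism spaces are automatically finite-dimensional.

By the theorem of Doplicher and Roberts \cite{DR}, such a category, completed under sums and subobjects, is the representation category of a compact group $H$.
So there is a $248$-dimensional $H$-module $\g$ with
\[
 M(S)\otimes\C=(\g^{\otimes S})^H,
\]
compatibly with products, permutations and contractions.
The vector $t_{01}$ becomes the tensor $\sum_ax_a\otimes x^a$ of a non-degenerate symmetric form $\langle\cdot,\cdot\rangle$ on $\g$.
Since $\V_1=0$, we have $\g^H=0$.

\textbf{Step 3: the bracket.}
Let $u\in M(S\cup\{0\})$ and $u'\in M(S'\cup\{0\})$, where $S$, $S'$ and $\{0\}$ are disjoint.
Put $L^S(-1)=\sum_{s\in S}L^s(-1)$.
For $s\in S$ the commutator formula gives
\[
 (L^s(0)-zL^s(-1))Y(u,z)u'=Y(u,z)u'.
\]
Hence every coefficient of $e^{-zL^S(-1)}Y(u,z)u'$ has $L^s(0)=1$ for all $s\in S\cup S'$.
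Counting weights, we get $u_{(n)}u'=0$ for $n\ge2$, and
\[
 [u,u']:=u_{(0)}u'-L^S(-1)u_{(1)}u'\in M(S\cup S'\cup\{0\}).
\]
Thus $[u,u']\equiv u_{(0)}u'$ modulo $I$, and this congruence determines $[u,u']$.
By skew-symmetry, the bracket is antisymmetric.
It commutes with products and contractions in the indices $S'$, and hence also in the indices $S$.
By \eqref{eq:zigzag}, it is induced by an $H$-equivariant bracket on $\g$ with structure tensor $f=[t_{01},t_{02}]$.
The identity $[u_{(0)},u'_{(0)}]=(u_{(0)}u')_{(0)}$, read modulo $I$, is the Jacobi identity.
Here we use that $L^s(-1)$ is a derivation which kills the vectors not involving the index $s$.

By Theorem \ref{thm:sakuma}(2), $e_{02}+e_{12}-e_{01}/32$ is killed by $\oo(e_{01})$, and hence by $(e_{01})_{(0)}$.
So $(e_{01})_{(0)}(e_{02}+e_{12})\in I$.
All $0$-th products with some $\w_i$ lie in $I$.
Therefore $(t_{01})_{(0)}(t_{02}+t_{12})\in I$, which says that $f$ changes sign under $(01)$.
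So $f$ is totally antisymmetric, and the form $\langle\cdot,\cdot\rangle$ is invariant.

\textbf{Step 4: identification of $\g$.}
Let $\Omega=\sum_a\mathrm{ad}\,x_a\otimes\mathrm{ad}\,x^a$ act in the positions $0$ and $1$.
We claim that, for $w\in M(S\cup\{0,1\})$, the orthogonal projection of $\oo(t_{01})w$ to $M(S\cup\{0,1\})$ is $\Omega w$.
By \eqref{eq:zigzag} it suffices to take $w=u\cdot u'$, where $u$ involves the index $0$ and $u'$ involves the index $1$.
Writing $t=t_{01}$, we have
\[
 \oo(t)w=u_{(-1)}t_{(1)}u'+(t_{(1)}u)_{(-1)}u'+(t_{(0)}u)_{(0)}u' .
\]
By \eqref{eq:swap}, the first term is killed by $L^1(0)$ and the second by $L^0(0)$.
In the third, $t_{(0)}u=[t,u]+L^1(-1)(01)u$, and the last summand contributes a vector killed by $L^0(0)$.
What remains is congruent modulo $I$ to the bracket of $[t,u]$ and $u'$ in position $1$.
This is $\Omega w$, and the claim follows.

By \eqref{eq:t} we get $\Omega t=-60t$.
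So the Casimir operator of $\g$ is the scalar $60$, and the Killing form is $60\langle\cdot,\cdot\rangle$.
In particular $\g$ is semisimple.
From $\oo(e_{01})\ge0$ we get $\Omega\le2$ on every $M(S\cup\{0,1\})$, so the eigenvalues of $\Omega$ on $\g\otimes\g$ are at most $2$.
Consider a simple ideal with highest root $\vartheta$ and dual Coxeter number $h^\vee$.
Then $\langle\vartheta,\vartheta\rangle$ is an eigenvalue of $\Omega$, and $h^\vee\langle\vartheta,\vartheta\rangle=60$.
Hence $h^\vee\ge30$.
The only simple Lie algebra with $h^\vee\ge30$ and dimension at most $248$ is $\mathfrak e_8$.
So $\g\cong\mathfrak e_8$.

Finally, $k_0$ commutes with products and contractions in the other indices.
So it is given by an $H$-endomorphism $\rho(k)$ of $\g$, and $\rho$ is a representation of $K$.
The automorphism $k_0k_1k_2$ fixes $t_{01}$ and $t_{02}$, and hence $f$.
Therefore $\rho(k)$ preserves the form and the bracket.
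By \eqref{eq:t} its trace is $\chi(k)$, which by \eqref{eq:chi} is $248$ only for $k=1$.
So $\rho$ embeds $K$ in $E_8$.
The centralizer of $K$ contains the image of $H$, which fixes no non-zero vector.
Thus $K$ is admissible.
This completes the proof of Proposition \ref{prop:E8} and of Theorem \ref{thm:main}.
\qed

\appendix
\section{Appendix}

We prove Lemma \ref{lem:jordan}.
The argument is a two-fermion version of the splitting of a free fermion in \cite{Y1}.
Let $A=A^+\oplus A^-$ be the lattice VOA $V_{\Z\alpha}$ with $(\alpha,\alpha)=4$, decomposed under the lift of $-1$.
Then $A^+\cong L(1/2,0)^{\otimes2}$, and $A^-\cong L(1/2,1/2)^{\otimes2}$ is a simple current \cite{DMZ}.
Identify $A^+$ with the subVOA generated by $a$ and $a'$.
By the fusion rules, the sum
\[
 U=(A^+\otimes W^0)\oplus(A^-\otimes W^1)
\]
of the two corresponding isotypical components of $V\otimes\C$ is a subalgebra.
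By \cite[Theorem 2.10]{ADL}, its vertex operators factor as $Y_A(u,z)\otimes Y_W(w,z)$.

We claim that $Y_W$ makes $W=W^0\oplus W^1$ a vertex algebra.
Only the locality of two fields from $W^1$ needs proof.
Let $j=\alpha(-1)\mathbf 1/2$ and $\phi(z,x)=(z-x)^2j(z)j(x)$.
The matrix coefficients of $\phi$ are symmetric Laurent polynomials.
For $w,w'\in W^1$, locality of $j\otimes w$ and $j\otimes w'$ gives
\[
 \phi(z,x)\otimes(z-x)^N[Y_W(w,z),Y_W(w',x)]=0\quad\text{on }U
\]
for $N$ large.
On $A^+$, the diagonal coefficient of $\phi$ at $\mathbf 1$ is $1$.
On $A^-$, the diagonal coefficients at $j$ and at $e^\alpha-e^{-\alpha}$ are $(s-1)^2$ and $4s-7$, where $s=z/x+x/z$.
These generate the unit ideal.
So $(z-x)^N[Y_W(w,z),Y_W(w',x)]=0$ on both $W^0$ and $W^1$, and the claim follows.

Since $V_1=0$, the weight zero space of $W$ is spanned by the vacuum, and the weight one space $\mathfrak k$ of $W$ lies in $W^1$.
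We have $Y\otimes\C=j\otimes\mathfrak k$.
The Lie bracket of $\mathfrak k$ takes values in the weight one space of $W^0$, which is zero.
Hence $\C j\oplus\mathfrak k$ generates a Heisenberg VOA in $A\otimes W$, whose even part lies in $U$.
The Griess algebra of this even part is the Jordan algebra of symmetric matrices on $\C j\oplus\mathfrak k$, with the form $2\,\mathrm{tr}(xy)$.
In it, $q=j_{(-1)}j/4$ is the projection onto $j$.
An orthonormal basis of $Y$ gives the required real matrix units.
\qed

\end{document}
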